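\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Final-state emission in $B\to V\gamma$ decays and the axial anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photon emission from the final-state quarks in the factorized weak
annihilation amplitude is usually taken to vanish when these quarks are
massless. We show that, to first order in the electric charge, it vanishes
for all hadronic final states if and only if the light-quark current is
traceless in flavour. Otherwise, as in $B^0\to\rho^0\gamma$, the axial
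anomaly leaves the form factor $\la V\gamma|\alpha_s G\widetilde G|0\ra$.
We calculate this form factor at leading power. It is the sum of a tree-level
quark-gluon term and a one-loop term fixed by the twist-2 distribution
amplitude. Both are obtained in closed form and are free of end-point
singularities.
\end{abstract}

\section{Introduction}

Isospin and CP asymmetries in the decays $B\to V\gamma$, where $V$ is a light
vector meson, are sensitive to weak annihilation. In this mechanism the
valence quarks of the $B$ meson are converted into a light quark pair by a
four-quark operator. The photon may come from either side of the weak vertex.

Most calculations \cite{KSW,AB,GP,BJZ,Deng} retain, for $V-A$ currents, only
the emission from the $B$ meson. The reason was spelled out by Khodjamirian
and Wyler \cite{KW} (see also \cite{GP}). They considered
$B^-\to\rho^-\gamma$ in the factorization approximation and showed that for
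massless quarks the final-state emission is a pure contact term, which cancels
against a similar term from the initial state. From the partonic inclusive
width they argued that no exclusive channel can avoid this chiral suppression.
Lyon and Zwicky \cite{LZ} extended the Ward identity argument, at order
$\alpha_s^0$, to virtual photons and to general vector and axial operators.
The opposite conclusion was reached by Melikhov and Stech \cite{MS}. They
found a ``bound-state anomaly'' of order $\alpha_s^0$ in
$\la\rho\gamma|\partial^\nu\bar q\gamma_\nu\gamma_5q|0\ra$, for charged and
neutral currents alike.

None of these analyses includes the gluon anomaly. It is absent for the
charged current, but present for the current $\bar u\gamma_\nu(1-\gamma_5)u$
which produces the final state in $B^0\to\rho^0\gamma$ and
$B^0\to\omega\gamma$. Below we determine exactly when the statement of
\cite{KW} holds, and we calculate the emission amplitude in the remaining
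case. The main result is Eq.~(\ref{result}). It has the same power behaviour
as the term proposed in \cite{MS}, but it exists only for currents with a
flavour-singlet part and it starts at order $\alpha_s$.

The tools are standard: the anomalous Ward identity \cite{ABJ} and the twist-3
distribution amplitudes (DAs) of vector mesons \cite{BBKT,BJ}. The closest
calculation we know is that of $\chi_{cJ}\to V\gamma$ by Kivel and
Vanderhaeghen \cite{KV}, where two gluons also turn into $V\gamma$. Exclusive
matrix elements of $G\widetilde G$ are needed for decays of axion-like
particles as well, and there their high-energy behaviour has been modelled
with counting rules \cite{ASW,AR}. To our knowledge the $V\gamma$ form factor
of this operator has not been calculated at large momentum transfer.

\section{Contact terms in $B\to X\gamma$}

We begin with the part of the problem that can be solved exactly. Let $X$ be
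any state of light hadrons. Omitting $G_F$, CKM factors and Wilson
coefficients, we write the weak operator as $j^\nu J_\nu$, with
\be
j_\nu=\bar q_{\rm sp}\Gamma_\nu b\,,\qquad
J_\nu=\bar\psi\,\tau\,\Gamma_\nu\psi\,,\qquad
\Gamma_\nu=\gamma_\nu(1-\gamma_5)\,.
\ee
Here $q_{\rm sp}$ is the spectator field, $\psi=(u,d,s)$, and $\tau$ is a
flavour matrix. The charge and mass matrices of $\psi$ are $Q$ and $m$. Charge
conservation requires $[Q,\tau]=Q_B\tau$, where $Q_B$ is the charge of the $B$
meson. Our conventions are
$D_\mu=\partial_\mu-ieQA_\mu-igT^a\mathcal A^a_\mu$,
$\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\varepsilon_{0123}=1$ and
$\widetilde G_{\mu\nu}=\frac12\varepsilon_{\mu\nu\rho\sigma}G^{\rho\sigma}$.
A vector written in place of an index is contracted with that index.

It is convenient to treat the photons as an external field $A_\mu$. In the
factorization approximation no gluons are exchanged between the two currents,
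and the amplitudes with any number of photons are generated by
\be
\mathcal M[A]=\int d^4x\,\la0|j^\nu(x)|B(P)\ra_A\,\la X|J_\nu(x)|0\ra_A\,.
\label{gen}
\ee
Within each factor the strong interaction is kept to all orders.

Let $\varphi$ be the wave function of a pointlike $B$ meson. It is the
perturbative solution of $(D^2+m_B^2)\varphi=0$, with
$D_\nu=\partial_\nu-ieQ_BA_\nu$, which reduces to $e^{-iPx}$ at $A=0$. We
define $S_\nu$ by
\be
\la0|j_\nu(x)|B\ra_A=f_B\,D_\nu\varphi(x)+S_\nu(x)\,.
\label{split}
\ee
Both terms are gauge covariant, and $S_\nu$ vanishes at $A=0$. For one
outgoing real photon, $A_\mu=\epsilon_\mu e^{iqx}$ and $p=P-q$, the $O(e)$
part of the first term is
\be
-ieQ_Bf_B\Big(\epsilon_\nu+\frac{\epsilon\cdot p}{p\cdot q}\,p_\nu\Big)e^{-ipx}\,.
\ee
These are the contact and pole terms in the scheme $\beta=0$ preferred in
\cite{KW}. Hence $S_\nu$ is the structure-dependent part, which for one photon
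contains the form factors $F^{(B)}_{A,V}$.

We insert Eq.~(\ref{split}) in Eq.~(\ref{gen}) and integrate by parts:
\be
\mathcal M[A]=\int d^4x\,S^\nu\,\la X|J_\nu|0\ra_A
+f_B\int d^4x\,\varphi\,\la X|\Delta|0\ra_A\,.
\label{exact}
\ee
The operator $\Delta=-(\partial^\nu+ieQ_BA^\nu)J_\nu$ is given by the
anomalous Ward identity \cite{ABJ},
\be
\Delta=i\bar\psi\big(\{m,\tau\}\gamma_5-[m,\tau]\big)\psi
+\Tr\,\tau\;\cG
+N_c\,\Tr(\tau Q^2)\,\frac{\alpha_{em}}{2\pi}F_{\mu\nu}\widetilde F^{\mu\nu}\,,
\qquad
\cG=\frac{\alpha_s}{4\pi}G^a_{\mu\nu}\widetilde G^{a\mu\nu}\,.
\label{WI}
\ee
All contact terms have cancelled in Eq.~(\ref{exact}).

If $m=0$ and both traces vanish, only the first integral in Eq.~(\ref{exact})
is left, for any $X$ and any number of photons. At least one photon must then
resolve the $B$ meson. This covers all flavour-changing currents and the
combination $\bar dd-\bar ss$ which occurs in $D^0$ decays. At first order in
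$e$ the last term of Eq.~(\ref{WI}) does not contribute, and the condition
$\Tr\,\tau=0$ alone removes the final-state emission. In particular, as in
\cite{KW}, there is no room for the charged-current effect of \cite{MS}.

\section{$B^0\to V^0\gamma$}

Now let $\Tr\,\tau\neq0$, which is possible only for $Q_B=0$. For massless
quarks and at order $e$, Eq.~(\ref{exact}) gives the final-state emission
amplitude
\be
A_{FS}=f_B\,\Tr\,\tau\;\la V(p)\gamma(q)|\cG(0)|0\ra\,.
\label{AFS}
\ee
Let $\epsilon$ and $\eta$ be the polarization vectors of the outgoing photon
and meson, with complex conjugation understood. Parity allows a single form
factor, which depends on $s=(p+q)^2$:
\be
\la V\gamma|\cG|0\ra=e\,\cN\,\frac{\cE}{p\cdot q}\,\cF(s)\,,\qquad
\cE=\varepsilon_{\epsilon\eta pq}\,,\qquad \cN=Q_Vf_Vm_V\,.
\label{defF}
\ee
The normalization is that of $\la V|\bar\psi Q\gamma_\nu\psi|0\ra=\cN\eta_\nu$,
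with $Q_V=1/\sqrt2$, $1/(3\sqrt2)$, $-1/3$ for $\rho^0$, $\omega$, $\phi$.

The two final particles have equal helicities $\lambda=\pm1$. We take
$\epsilon$ and $\eta$ transverse to $p$ and $q$, so that
\be
\cE=-i\lambda\,(p\cdot q)\,(\epsilon\cdot\eta)\,.
\label{hel}
\ee
Thus $\cF$ measures the emission in units of a contact term
$ef_B\cN\,(\epsilon\cdot\eta)$.

At $s=m_B^2\gg m_V^2$ we can neglect $p^2$, put $s=2p\cdot q$, and expand
$\cG$ in light-ray operators whose fields are separated along $q$. We use this
expansion in the usual way, at the lowest nonvanishing order for each
operator. The operators that can contribute are selected as follows.

The meson is transversely polarized. Its twist-2 DA is chiral-odd and does not
appear for $m=0$. The leading power, $\cF\sim s^0$, is therefore given by the
chiral-even operators of twist 3. They are of two kinds,
\be
\bar\psi\,gG_{q\perp}\slashed q\,(1\pm\gamma_5)\psi
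\qquad\text{and}\qquad
\bar\psi\,\gamma_\perp(1\pm\gamma_5)\psi\,.
\label{ops}
\ee
Operators with a transverse covariant derivative reduce to these by the Dirac
equation, up to a total transverse derivative whose matrix element vanishes.
Two-gluon operators are $C$-even and cannot create $V$. Three-gluon operators
require the photon to be attached to a closed quark loop, and the three light
flavours then give $\Tr\,Q=0$.

The photon can also be formed at long distances, through its own DAs. By
dimensional counting, only the product of the twist-2 DAs of $V$ and $\gamma$
could compete with the operators (\ref{ops}). This product needs two quarks
and two antiquarks all of the same helicity. Two massless quark lines always
give two positive and two negative helicities, so this term is absent.

It remains to find the coefficients of the two operators (\ref{ops}). The
vertex of $\cG$ for two outgoing gluons $(l_1,\alpha,a)$ and $(l_2,\beta,b)$ is
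\be
\frac{\alpha_s}{\pi}\,\delta^{ab}\,\varepsilon^{\alpha\beta l_1l_2}\,.
\label{vertex}
\ee
A gluon propagator together with its quark vertex gives
$gT^a\gamma_\alpha/l^2$. We shall also need
\be
\gamma_\mu\gamma_\nu\gamma_\rho=g_{\mu\nu}\gamma_\rho+g_{\nu\rho}\gamma_\mu
-g_{\mu\rho}\gamma_\nu-i\varepsilon_{\mu\nu\rho\sigma}\gamma^\sigma\gamma_5\,.
\label{three}
\ee

\section{Quark-antiquark-gluon contribution}

The first operator in Eq.~(\ref{ops}) appears at tree level. One gluon of
$\cG$ goes directly into the meson. The other one is hard and creates the
quark pair and the photon.

Let $\alpha_1$, $\alpha_2$, $\alpha_3$ be the momentum fractions of the quark,
the antiquark and the gluon. The hard gluon has momentum
$l=(\alpha_1+\alpha_2)p+q$, with $l^2=(\alpha_1+\alpha_2)s$. The part of $\cG$
linear in its field is
$(\alpha_s/\pi)\,\widetilde G^{a\mu\nu}\partial_\mu\mathcal A^a_\nu$. Since
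$p_\mu\widetilde G^{\mu\nu}$ is of higher twist, we may replace $\partial_\mu$
by $iq_\mu$ and take $\nu$ transverse. There are two diagrams, with the photon
on the quark or on the antiquark. Their sum is
\be
\cG\to-\frac{ie\alpha_s}{\pi s^2}\,\frac{1}{\alpha_1+\alpha_2}\;
\bar\psi\,Q\,g\widetilde G^{q\nu}\,C_\nu\,\psi\,,\qquad
C_\nu=\frac{\slashed\epsilon\slashed q\gamma_\nu}{\alpha_1}
-\frac{\gamma_\nu\slashed q\slashed\epsilon}{\alpha_2}\,.
\label{tree}
\ee
With Eq.~(\ref{three}),
\be
C_\nu=-\Big(\frac1{\alpha_1}-\frac1{\alpha_2}\Big)\epsilon_\nu\,\slashed q
-i\Big(\frac1{\alpha_1}+\frac1{\alpha_2}\Big)
\frac{\varepsilon_{\epsilon q\nu p}}{p\cdot q}\,\slashed q\gamma_5\,.
\ee

We use the DAs $\Phi\equiv\Phi_{3}^{\parallel}$ and
$\widetilde\Phi\equiv\widetilde\Phi_{3}^{\parallel}$ defined in Eq.~(3.4) of
\cite{BJ}, where the sign convention for $g$ is the same as ours. For an
outgoing meson and at fixed $\alpha_i$ these definitions read
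\be
\la V|\bar\psi Q\,gG_{q\nu}\slashed q\,\psi|0\ra
\to-i\cN(p\cdot q)^2\eta_\nu\,\Phi\,,\qquad
\la V|\bar\psi Q\,g\widetilde G_{q\nu}\slashed q\gamma_5\psi|0\ra
\to-\cN(p\cdot q)^2\eta_\nu\,\widetilde\Phi\,.
\ee
For transverse $\nu$ one has
$\widetilde G_{q\nu}=\varepsilon_{q\nu p\sigma}G^{q\sigma}/(p\cdot q)$. Also
$\varepsilon_{q\epsilon p\eta}=\varepsilon_{\epsilon q\eta p}=\cE$. It follows
that
\be
\la V|\bar\psi Q\,g\widetilde G^{q\nu}C_\nu\psi|0\ra\to
i\cN(p\cdot q)\,\cE\,
\Big[\frac{\widetilde\Phi+\Phi}{\alpha_1}+\frac{\widetilde\Phi-\Phi}{\alpha_2}\Big]\,.
\ee
Substituting this in Eq.~(\ref{tree}) and comparing with Eq.~(\ref{defF}), we
find the contribution $(\alpha_s/4\pi)I_3$ to $\cF$, where
\be
I_3=\int\frac{\mathcal D\alpha}{\alpha_1\alpha_2}
\Big[\widetilde\Phi(\alpha_i)-\frac{\alpha_1-\alpha_2}{\alpha_1+\alpha_2}\,\Phi(\alpha_i)\Big]\,,
\qquad
\mathcal D\alpha=d\alpha_1d\alpha_2d\alpha_3\,\delta(1-\alpha_1-\alpha_2-\alpha_3)\,.
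\label{I3}
\ee

Every term of the conformal expansion of these DAs contains the factor
$\alpha_1\alpha_2\alpha_3^2$, so there is no end-point singularity. For the
neutral mesons the first terms are \cite{BJ}
\be
\widetilde\Phi=360\,\alpha_1\alpha_2\alpha_3^2
\Big[\zeta_3+\frac{\widetilde\omega_3}{2}(7\alpha_3-3)\Big]\,,\qquad
\Phi=360\,\alpha_1\alpha_2\alpha_3^2\;\omega_3\,(\alpha_1-\alpha_2)\,.
\ee
The integrals of $\alpha_3^2$, $\alpha_3^3$ and
$\alpha_3^2(\alpha_1-\alpha_2)^2/(\alpha_1+\alpha_2)$ are $1/12$, $1/20$ and
$1/90$. Therefore
\be
I_3=30\,\zeta_3+18\,\widetilde\omega_3-4\,\omega_3+\dots\,.
\label{I3conf}
\ee

\section{Quark-antiquark contribution}

The second operator in Eq.~(\ref{ops}) first appears at one loop, but it
cannot be dropped. The coupling $\zeta_3$ decreases with the scale as
$\alpha_s^{77/(9\beta_0)}$, with $\beta_0=11-2n_f/3$ \cite{BJ}. This exponent
is close to one, whereas $f_V$ does not run. The two contributions are
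therefore of practically the same order in $\alpha_s(s)$.

We first calculate the on-shell amplitude $M$ for $\cG$ to create a quark
$k_1$, an antiquark $k_2$ and a photon, in general kinematics. It is closely
related to the known one-loop amplitudes for a Higgs boson and three partons
\cite{Schmidt,BDD}. A direct derivation is short, and it fixes the sign
relative to Eq.~(\ref{I3}).

We put $P=k_1+k_2+q$, $K=k_2+q$, $s_i=2k_i\cdot q$ and $s_{12}=2k_1\cdot k_2$,
and denote the quark charge by $e_f$. Let the photon have helicity $+1$ and the
quark line be left-handed. In spinor notation the external spinors are $\la1|$
and $|2]$, with $\gamma_5|2]=-|2]$ and $\la ij\ra[ji]=2k_i\cdot k_j$. Since $M$
is gauge invariant, we may choose $k_1$ as the reference momentum of the
photon:
\be
\slashed\epsilon=c\,\big(|1\ra[q|+|q]\la1|\big)\,,\qquad c=\frac{\sqrt2}{\la1q\ra}\,.
\ee

Both gluons of the vertex (\ref{vertex}) end on the quark line. There are two
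triangle diagrams, with the photon on an external leg, and one box diagram,
with the photon between the gluons. The box is ultraviolet finite. The
triangles diverge logarithmically, with a local part proportional to
$\slashed P\gamma_5$. This is the divergence of the axial current, whose
tree-level matrix element vanishes. The result is therefore independent of the
renormalization scheme, and we can work in four dimensions.

Let $l_1$ be the gluon next to the outgoing quark, and put $r=k_1-l_1$, so that
$l_2=P-l_1=r+K$. For any vector $Y$ and any left-handed spinor $|w]$,
Eq.~(\ref{three}) gives
\be
\varepsilon^{\alpha\beta l_1l_2}\,\la1|\gamma_\alpha\slashed Y\gamma_\beta|w]
=2i\,\Big\{(Y\cdot l_1)\,\la1|P|w]+(Y\cdot P)\,\la1|r|w]\Big\}\,.
\label{master}
\ee
The triangle with the photon on the quark leg vanishes because
$\la1|\slashed\epsilon=0$. In the other triangle $Y=r$ and
$|w]\propto\slashed K\slashed\epsilon|2]\propto\slashed K|1\ra$. After the
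loop integration only $\la1|k_1|w]$ and $\la1|K|w]$ can occur, and both are
zero.

Only the box is left. Its denominators are $D_0=r^2$, $D_1=l_1^2$,
$D_2=l_2^2$, $D_3=(r+q)^2$, and
\be
M=-i\,e\,e_f\,C_F\,g^2\,\frac{\alpha_s}{\pi}\int\frac{d^4r}{(2\pi)^4}
\frac{N}{D_0D_1D_2D_3}\,,\qquad
N=\varepsilon^{\alpha\beta l_1l_2}
\la1|\gamma_\alpha\,\slashed r\slashed\epsilon(\slashed r+\slashed q)\,\gamma_\beta|2]\,.
\label{box}
\ee
In this chain $\slashed r\slashed\epsilon(\slashed r+\slashed q)$ acts as
$c\,\slashed r|1\ra[q|\slashed r$. By the Fierz identity it can be replaced by
$\slashed Y$ with $Y^\mu=\frac c2[q|\slashed r\gamma^\mu\slashed r|1\ra$. Using
$\slashed r\slashed l\slashed r=2(r\cdot l)\slashed r-r^2\slashed l$ and
$2r\cdot P=D_2-D_1-s_2$, we obtain
\be
Y\cdot l_1=-\frac c2\,D_1\,[q|r|1\ra\,,\qquad
Y\cdot P=\frac c2\Big\{(D_2-D_1-s_2)\,[q|r|1\ra-D_0\,[q|k_2|1\ra\Big\}\,.
\ee
Equation (\ref{master}) then gives $N=ic\,(N_a+N_b+N_c)$, with
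\begin{align}
N_a&=-D_1\,[q|r|1\ra\,\la1|r+q|2]\,,\nonumber\\
N_b&=D_2\,[q|r|1\ra\,\la1|r|2]\,,\\
N_c&=-\big(s_2\,[q|r|1\ra+D_0\,[q|k_2|1\ra\big)\,\la1|r|2]\,.\nonumber
\end{align}

We attach a Feynman parameter $x_i$ to each $D_i$, put $y=x_2+x_3$, and shift
$r=\rho+R$ with $R=x_1k_1-x_2k_2-yq$. Then $\sum x_iD_i=\rho^2+W$, where
\be
W=x_2s_2-R^2=x_0x_2\,s_2+x_1x_3\,s_1+x_1x_2\,(s_1+s_2+s_{12})\,.
\ee
The spinor chains obey
\be
[q|R|1\ra=-x_2\,[q|k_2|1\ra\,,\qquad
\la1|R|2]=-y\,\la1|q|2]\,,\qquad
[q|\gamma^\mu|1\ra\,\la1|\gamma_\mu|2]=0\,.
\ee
The last relation removes the $\rho^\mu\rho^\nu$ terms from $N_a$, from $N_b$
and from the first part of $N_c$. All remaining terms contain the factor
$Z=[q|k_2|1\ra\la1|q|2]$.

We quote the integrals in units of $iZ/(16\pi^2)$, with $[dx]$ the usual
measure on the simplex. A triangle with numerator $Zn_0$ gives
$\int[dx]\,n_0/W$. A box with numerator $Z(n_0+n_2\rho^2)$ gives
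$\int[dx]\,(n_0/W^2+2n_2/W)$.

The term $N_a$ is a triangle with $x_1=0$. It has $n_0=x_0x_2$ and
$W=x_0x_2s_2$, and gives $1/(2s_2)$. The term $N_b$ is a triangle with $x_2=0$
and vanishes. For $N_c$, symmetric integration yields
\be
n_0=y\,(R^2-x_2s_2)=-yW\,,\qquad n_2=\tfrac32\,y\,,
\ee
so that it gives $2\int[dx]\,y/W$. We substitute $x_1=(1-y)a$ and $x_2=yb$.
Then $[dx]=y(1-y)\,dy\,da\,db$ and $W=y(1-y)(as_1+bs_2+ab\,s_{12})$, and the
$y$ integral is trivial. Collecting the factors in Eq.~(\ref{box}), with
$cZ=\sqrt2\,\la21\ra[q2]^2$, we arrive at
\be
M=4i\,e\,e_f\,C_F\Big(\frac{\alpha_s}{4\pi}\Big)^2\sqrt2\,\la21\ra[q2]^2
\left\{\frac1{2s_2}+\int_0^1\!\!\int_0^1\frac{da\,db}{as_1+bs_2+ab\,s_{12}}\right\}.
\label{M}
\ee
No infrared divergence has occurred, and the expression in braces stays finite
at $s_{12}\to0$.

Next we take the pair to be almost collinear. We define the light-like vector
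$p$ by $k_1+k_2=p+q\,s_{12}/(s_1+s_2)$ and return to the transverse
polarization vector, whose reference momentum is $p$. From
$\la1p\ra[pq]=\la12\ra[2q]$ it follows that
\be
\sqrt2\,\la21\ra[q2]^2=-(s_1+s_2)\,\la1|\slashed\epsilon|2]\,.
\ee
This factor is linear in the relative transverse momentum, as it should be at
twist 3. In the braces we can therefore put $s_{12}=0$, $s_1=us$ and
$s_2=\bar us$, where $u=1-\bar u$ is the momentum fraction of the quark:
\be
M=-4i\,e\,e_f\,C_F\Big(\frac{\alpha_s}{4\pi}\Big)^2\,t(u)\,\la1|\slashed\epsilon|2]\,,
\qquad
t(u)=\frac1{2\bar u}-\frac{\ln u}{\bar u}-\frac{\ln\bar u}{u}\,.
\label{Mcoll}
\ee
For a right-handed line, reversing the spinor chain interchanges $k_1$ and
$k_2$ and gives the same expression with $t(\bar u)\,[1|\slashed\epsilon|2\ra$.

The spinor products in these amplitudes are the tree-level matrix elements of
$\bar\psi\slashed\epsilon\,\frac12(1\mp\gamma_5)\psi$. Before reading off the
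coefficient functions we must check that no part of $M$ is already contained
in Eq.~(\ref{tree}). At one loop the gluon of that operator is absorbed by the
quark or by the antiquark, so the loop depends on a single light-like momentum.
Its transverse part can be removed by a Lorentz transformation which leaves $q$
and the operator unchanged. The massless line cannot then take up the unit of
helicity carried by $G_{q\perp}$. Hence this matrix element vanishes, and there
is nothing to subtract.

Finally we need the two-particle DAs $g_v\equiv\phi_3^\perp$ and
$g_a\equiv\psi_3^\perp$ of \cite{BJ}. At fixed $u$,
\be
\la V|\bar\psi Q\,\slashed\epsilon\,\psi|0\ra\to\cN\,(\epsilon\cdot\eta)\,g_v(u)\,,
\qquad
\la V|\bar\psi Q\,\slashed\epsilon\gamma_5\psi|0\ra\to
-\frac i4\,\cN\,\frac{\cE}{p\cdot q}\,g_a'(u)\,.
\ee
By Eq.~(\ref{hel}) with $\lambda=1$, the left-handed and right-handed
operators have the matrix elements
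$\frac12\cN(\epsilon\cdot\eta)(g_v\pm g_a'/4)$, respectively. The equations of
motion relate these combinations to the chiral-even twist-2 DA $\phi_\parallel$
\cite{BBKT,BJ}:
\be
g_v+\frac{g_a'}{4}=\int_u^1dv\,\frac{\phi_\parallel(v)}{v}+\dots\,,\qquad
g_v-\frac{g_a'}{4}=\int_0^udv\,\frac{\phi_\parallel(v)}{\bar v}+\dots\,.
\ee
The dots stand for integrals of $\Phi$ and $\widetilde\Phi$. They belong to the
$O(\alpha_s)$ correction to $I_3$, which we neglect.

For the neutral mesons $\phi_\parallel(v)=\phi_\parallel(\bar v)$, and the two
chiralities contribute equally. The contribution to $\cF$ is thus
$C_F(\alpha_s/4\pi)^2I_2$, with
\be
I_2=4\int_0^1\!du\,t(u)\int_u^1\!dv\,\frac{\phi_\parallel(v)}{v}
=\int_0^1\!dv\,\frac{\phi_\parallel(v)}{v}
\Big[\frac{2\pi^2}{3}+4\Li(v)-4\Li(\bar v)-2\ln\bar v\Big]\,.
\label{I2}
\ee
The kernel has only logarithmic singularities at the end points. Jensen's
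inequality applied to the double integral in Eq.~(\ref{M}) gives
$t(u)\geq5/2$. Hence $I_2\geq10$ for every non-negative DA.

To evaluate $I_2$ we insert the Gegenbauer expansion
$\phi_\parallel=6v\bar v\,[1+a_2C_2^{3/2}(2v-1)+\dots]$. The inner integral in
Eq.~(\ref{I2}) becomes $3\bar u^2+a_2(18\bar u^2-60\bar u^3+45\bar u^4)$. With
\be
\int_0^1du\,\bar u^n\,t(u)=\frac1{2n}+\frac1n\sum_{k=1}^n\frac1k+\sum_{k>n}\frac1{k^2}
\ee
we find
\be
I_2=2\pi^2-3+(2\pi^2-18)\,a_2+\dots\,.
\label{I2conf}
\ee

Adding the two contributions, we obtain the form factor of the anomaly:
\begin{align}
\cF(s)&=\frac{\alpha_s}{4\pi}\,I_3+C_F\Big(\frac{\alpha_s}{4\pi}\Big)^2I_2\nonumber\\
&=\frac{\alpha_s}{4\pi}\big(30\,\zeta_3+18\,\widetilde\omega_3-4\,\omega_3+\dots\big)
+C_F\Big(\frac{\alpha_s}{4\pi}\Big)^2\big(2\pi^2-3+(2\pi^2-18)\,a_2+\dots\big)\,.
\label{result}
\end{align}
The coupling, the DAs and the operator $\cG$ are normalized at $\mu^2\sim s$.
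The dots denote higher conformal spins, which are all contained in
Eqs.~(\ref{I3}) and (\ref{I2}). We have neglected corrections of relative order
$\alpha_s$ to each of the two terms, and power corrections in $1/s$. The term
$2\pi^2-3$ involves no hadronic parameter beyond $f_Vm_V$ and survives for
asymptotic DAs.

This also completes the criterion of Section 2. The partonic amplitudes
(\ref{tree}) and (\ref{M}) are nonzero for massless quarks, so the inclusive
final-state emission does not vanish when $\Tr\,\tau\neq0$. The condition
$\Tr\,\tau=0$ is therefore necessary as well as sufficient for the absence of
this emission in all channels. The inclusive argument of \cite{KW} does not
see the effect because it is made at order $\alpha_s^0$.

\section{Applying the result to $B^0\to\rho^0\gamma$}

For $J_\nu=\bar u\Gamma_\nu u$ all three terms of Eq.~(\ref{WI}) are present.
We now compare Eq.~(\ref{result}) with the other two, both of which follow from
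known results.

The mass term $2im_u\bar u\gamma_5u$ has the tree-level kernel familiar from
penguin annihilation \cite{KN,BJZ}. It involves the chiral-odd twist-2 DA
$\phi_\perp$ and the decay constant $f_\rho^\perp$.

The electromagnetic anomaly is the quark triangle of $B\to\gamma\gamma$
\cite{BB}. It contributes at order $e^3$, when one of the photons converts into
the $\rho^0$. As was noticed for the dipole operator \cite{BRY} (see also
\cite{Deng}), the photon propagator enhances such a term by $m_B^2/m_\rho^2$.
It is obtained from the vertex (\ref{vertex}) with
$\alpha_s\to2N_ce_u^2\alpha_{em}$, $l_1=q$ and $l_2=p$, contracted with
$\epsilon_\alpha$ and $e\cN\eta_\beta/m_\rho^2$.

Altogether,
\be
A_{FS}=e f_B\,\cN\,\frac{\cE}{p\cdot q}\left\{\cF(m_B^2)
+e_u\,\frac{m_uf_\rho^\perp}{f_\rho m_\rho}\int_0^1du\,\frac{\phi_\perp(u)}{u\bar u}
-N_ce_u^2\,\frac{\alpha_{em}}{\pi}\,\frac{m_B^2-m_\rho^2}{m_\rho^2}\right\}.
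\label{total}
\ee
For orientation we take $\mu=2$~GeV, $\alpha_s=0.30$ and the sum rule values
\cite{BJ} $\zeta_3=0.020(9)$, $\widetilde\omega_3=-0.04(2)$,
$\omega_3=0.09(3)$, $a_2=0.10$ and $a_2^\perp=0.11$. We also use
$f_\rho=0.216$~GeV, $f_\rho^\perp=0.145$~GeV and $m_u=2.2$~MeV. The terms in
the braces are then
\begin{center}
\begin{tabular}{lc}
\hline
gluon anomaly, quark-antiquark-gluon & $-0.011\pm0.011$\\
gluon anomaly, quark-antiquark & $+0.013$\\
quark mass & $+0.008$\\
electromagnetic anomaly & $-0.14$\\
\hline
\end{tabular}
\end{center}
The error shown comes from the three twist-3 parameters, added in quadrature.

Each of the two gluonic terms is as large as the quark-mass term. For the
central values they nearly cancel, so the sign of $\cF(m_B^2)$ is not
determined by the present input, and neither term can be used without the
other. In the same units the leading initial-state emission is
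$|e_d|\,m_B/\lambda_B\approx4$, where $\lambda_B\approx0.4$~GeV is the usual
parameter of the $B$-meson DA. The gluon anomaly is thus numerically harmless
for the decay rate. The whole amplitude (\ref{total}) is a correction of a few
per cent to weak annihilation. Unlike the leading term, it is equally large for
the two photon helicities.

The application to $B$ decays relies on the factorization approximation, as
does the statement of \cite{KW}. Gluon exchange between the two weak currents
is not included here, and it need not be smaller than the anomaly. We have not
treated the current $\bar c\Gamma_\nu c$ either, since the charm mass cannot be
neglected. The form factor (\ref{result}) itself does not depend on the
factorization of the weak operator. It also gives the gluon-induced amplitude
for the decay of a heavy axion-like particle into $V\gamma$.

In conclusion, at order $e$ the final-state emission from massless quarks is
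absent in all channels exactly when the weak current has no flavour-singlet
part. For $B^0\to V^0\gamma$ with a singlet component it is given, at leading
power, by Eqs.~(\ref{AFS}), (\ref{defF}) and (\ref{result}).

\end{document}
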